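# Tuplewise IP-sensitivity and the closure of the proximal relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the largest $n$ for which a minimal system is $n$-tuplewise IP-sensitive is determined, up to a fourth power, by the smallest fibre of the closure of the proximal relation. The exponent four is optimal. In particular, a minimal system without distal points is $n$-tuplewise IP-sensitive for every $n$. We determine all possible combinations of the orders of thick sensitivity and IP-sensitivity and the fibre size over the maximal distal factor. We also prove that a minimal action of an arbitrary group is distal if and only if it is pairwise IP\*-equicontinuous. These results answer questions of Li and Yang.

## 1. Introduction

Let $(X,T)$ be a minimal system, where $(X,d)$ is a compact metric space and $T$ is continuous. It is *$n$-tuplewise IP-sensitive* (respectively, *thickly sensitive*) if there is $\delta>0$ such that every nonempty open set contains points $x_1,\dots,x_n$ for which
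$$\{k\in\mathbb N:\ \min_{j\ne l}d(T^kx_j,T^kx_l)>\delta\}$$
is an IP-set (respectively, a thick set).

Let $P$ be the proximal relation, $\overline P$ its closure, and $\pi:X\to X_d$ the maximal distal factor. Write $R[x]=\{y:(x,y)\in R\}$. We use four invariants with values in $\mathbb N\cup\{\infty\}$:

- $i(X)$ is the supremum of the $n\ge 2$ for which $X$ is $n$-tuplewise IP-sensitive, or $1$ if there is none;
- $t(X)$ is defined in the same way for thick sensitivity;
- $r(X)=\min_{z\in X_d}|\pi^{-1}(z)|$;
- $\rho(X)=\min_{x\in X}|\overline P[x]|$.

A point $x$ is *pairwise IP\*-equicontinuous* if for every $\varepsilon>0$ it has a neighbourhood $U$ such that $\{k:d(T^ky,T^kz)<\varepsilon\}$ is an IP\*-set for all $y,z\in U$. The system is *(almost) pairwise IP\*-equicontinuous* if all (residually many) points are. Replacing "IP\*" by "syndetic" defines *pairwise syndetic equicontinuity*. The same definitions apply to group actions.

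### Previous results

Ye and Yu [YY, Theorems C and D] settled the case of pairs: $i=1$ if and only if $r=1$, and $t=1$ if and only if $\pi$ is proximal.

Li and Yang [LY1] proved $t\le i\le r$. They showed that $i=\infty$ for nontrivial weakly mixing systems and for proximal extensions that are not almost one-to-one. They also proved that a minimal system is distal if and only if it is pairwise IP\*-equicontinuous. They asked:

1. Does $r\ge n$ imply $i\ge n$ for $n\ge3$? (Question 3.8.)
2. If every fibre of $\pi$ contains $n\ge3$ distinct points forming a minimal point of $X^n$, is $t\ge n$? (Question 4.11.)
3. Which relations define the maximal almost pairwise IP\*-equicontinuous factor and the maximal pairwise syndetically equicontinuous factor? (Questions 3.20 and 4.18.)

In [LY2, Theorem 1.1] they extended the characterization of distality to minimal group actions that have an invariant measure, or for which minimal points are dense in $X\times X$. They asked whether these hypotheses can be removed. Assuming an invariant measure, they also extended the first Ye–Yu theorem to groups [LY2, §3.2].

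### New results

**Theorem A.** *Every minimal system satisfies*
$$i\ \le\ \rho\ \le\ (i^2-i+1)^2 ,$$
*and it has a distal point if $i<\infty$. The exponent four is optimal: there are minimal homeomorphisms with $i$ finite and arbitrarily large, and $\rho\ge10^{-7}i^4$.*

Thus a minimal system is $n$-tuplewise IP-sensitive for all $n$ **if and only if** every fibre of $\overline P$ is infinite. For minimal systems, Theorem A contains both sufficient conditions of [LY1]. Its case $i=1$ is the first Ye–Yu theorem, by Lemma 1 below.

**Theorem B.** *The triples $(t,i,r)$ attained by minimal systems are exactly*
$$(1,1,1),\qquad(1,\infty,\infty),\qquad\text{and all triples with }\ 2\le t\le i\le r\le\infty .$$
*When $2\le t<\infty$, the system can be chosen so that, for every finite $n\le r$, each fibre of $\pi$ contains $n$ distinct points forming a minimal point of $X^n$.*

The triple $(2,2,\infty)$ answers questions 1 and 2 negatively for all $n\ge3$ at once.

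**Theorem C.** *Let any infinite discrete group $G$ act minimally on a compact metric space $X$. A point $x$ is pairwise IP\*-equicontinuous if and only if $\pi^{-1}(\pi x)=\{x\}$. Consequently:*

- *the action is distal if and only if it is pairwise IP\*-equicontinuous;*
- *the action is pairwise IP-sensitive if and only if $\pi$ is not almost one-to-one.*

Section 6 answers question 3.

## 2. Standard facts

The semigroup $\beta\mathbb N$ acts on each system by $px=p\text{-}\lim T^nx$, with $(pq)x=p(qx)$. The following facts are standard [A, HS]. They also hold for group actions, with $\beta G$ in place of $\beta\mathbb N$.

**(F1)** A set is an IP-set if and only if it belongs to an idempotent. Hence $i\ge n$ if and only if there is $\delta>0$ such that, for every nonempty open $U$, some idempotent $p$ makes $pU$ contain $n$ points pairwise more than $\delta$ apart.

**(F2)** A point is minimal if and only if some minimal idempotent fixes it. A pair $(x,y)$ is proximal if and only if $qx=qy$ for some $q$; in particular $(x,px)\in P$ for every idempotent $p$. A proximal pair that is a minimal point lies on the diagonal. In a minimal system, $(x,y)\in P$ implies $y=vx$ for some minimal idempotent $v$.

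**(F3)** Let $L$ be a minimal left ideal and $u\in L$ an idempotent. Then $L$ is compact and $uL$ is a group with identity $u$. If $X$ is minimal, then $Lx=X$ for all $x$, and $uL$ acts transitively on $uX$.

**(F4)** Factor maps between minimal systems are semi-open, so preimages of residual sets are residual. Such a map is almost one-to-one if it has one singleton fibre. An upper semicontinuous compact-valued map between compact metric spaces is continuous at residually many points. The relation $R_\pi=\{(x,y):\pi x=\pi y\}$ is the smallest closed invariant equivalence relation containing $P$.

We also use the following consequence of van der Woude's criterion [W, Theorem 4.8] and the Veech–Ellis theorem [E]. Both are restated in [G2].

**(F5)** Let $T$ be a minimal homeomorphism of a compact metric space $X$. Suppose that every closed, invariant, topologically transitive $W\subset X^2$ whose two projections to $X$ are semi-open is minimal. Then the distal points of $X$ form a residual set.

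By (F1), if $i\ge n$ we can shrink $U$ to any point $x$ and take limits of the proximal pairs $(x_j,px_j)$. This gives $n$ distinct points of $\overline P[x]$. Since thick sets are IP-sets and $\overline P\subset R_\pi$, we have
$$t\le i\le\rho\le r. \tag{1}$$

**Lemma 1.** *If the diagonal is the only minimal subset of $\overline P$, then $P=\overline P=R_\pi$. This also holds for group actions. In particular, $\rho=1$ implies $r=1$.*

*Proof.* Let $u$ be a minimal idempotent. For $(x,y)\in\overline P$, the pair $(ux,uy)$ is a minimal point of $\overline P$, so $ux=uy$. Thus $\overline P=P=\{(x,y):ux=uy\}$, which is a closed invariant equivalence relation.

Every minimal subset of $\overline P$ projects onto $X$. So the hypothesis holds if $\overline P[x]=\{x\}$ for some $x$. ∎

## 3. The upper bound in Theorem A

Assume first that $T$ is a homeomorphism. Fix $L$ and $u$ as in (F3), put $\mathcal G=uL$ and $\Omega=uX$, and fix $x_0\in\Omega$.

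In this section a *relation* is a nonempty closed set $R\subset X^2$ with $(T\times T)R=R$. Put
$$\mu(R)=\min_x|R[x]|,\qquad \deg R=|R[x_0]\cap\Omega|.$$
All points of $\Omega^2$ are minimal, and every minimal subset of $X^2$ contains a point $(x_0,y)$ with $y\in\Omega$. Therefore
$$\deg R=\sum_{N\subset R\text{ minimal}}\deg N,\qquad\text{with every term at least }1. \tag{2}$$
For an idempotent $p$, define the relation
$$\Gamma_p=\overline{\{(x,px):x\in X\}}\subset\overline P .$$

**Lemma 2.** *We have $\deg R\le\mu(R)$. If $\mu(R)<\infty$, then equality holds; moreover, for residually many $x$, we have $|R[x]|=\mu(R)$ and every point of $\{x\}\times R[x]$ is minimal.*

*Proof.* Given $x$, choose $q$ with $qx_0=x$. Distinct points of $\Omega$ are not proximal, so $q$ maps $R[x_0]\cap\Omega$ injectively into $R[x]$. This proves the inequality.

Suppose $|R[x']|=\mu(R)<\infty$, and let $x$ be a continuity point of $x\mapsto R[x]$. Approximating $x$ by the orbit of $x'$ shows that $|R[x]|=\mu(R)$. Choose a minimal idempotent $v$ with $vx=x$. By continuity and finiteness,
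$$R[x]=v\text{-}\lim R[T^nx]=v\text{-}\lim T^nR[x]=vR[x].$$
So $v$ fixes $x$ and every point of $R[x]$. This proves the assertion about minimal points, and shows that distinct points of $R[x]$ are not proximal. If $qx=x_0$, then $uq$ maps $R[x]$ injectively into $R[x_0]\cap\Omega$. ∎

**Lemma 3.** *We have $\mu(\Gamma_p)\le i$ for every idempotent $p$, and $\mu(N)\le i$ for every minimal set $N\subset\overline P$.*

*Proof.* Let $(p_k)$ be a sequence of idempotents, and let $R$ be a relation contained in the closed invariant set
$$\Lambda=\{z\in X^2:\operatorname{dist}(z,\Gamma_{p_k})\to0\}.$$
We claim that $\mu(R)\le i$.

Let $n$ be finite with $2\le n\le\mu(R)$. Let $F_\delta$ be the closed set of those $x$ for which $R[x]$ contains $n$ points pairwise at least $\delta$ apart. By Baire's theorem, some $F_\delta$ has interior, so finitely many of its translates cover $X$. By uniform continuity, $F_\delta=X$ for some smaller $\delta>0$.

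Given a nonempty open set $U$, choose $x\in U$ and such points $y_1,\dots,y_n\in R[x]$. For one sufficiently large $k$, each $(x,y_j)$ is approximated by a pair $(x_j,p_kx_j)$ with $x_j\in U$ and $d(p_kx_j,y_j)<\delta/3$. By (F1), $i\ge n$. This proves the claim.

For $R=\Gamma_p$, take $p_k=p$. For $R=N$, use (F2) to choose proximal pairs $(x_k,p_kx_k)$ converging to a point of $N$. Then $\Lambda$ meets $N$, and so contains it. ∎

The next lemma uses the collection argument familiar from Dietzmann's lemma in group theory.

**Lemma 4.** *Let a group $\mathcal G$ act transitively on a set $\Omega\ni x_0$, and let $C\subset\mathcal G$ be nonempty and invariant under conjugation. If $Cx_0$ and $C^{-1}x_0$ are finite, then they have the same cardinality.*

*Proof.* Put $D=C\cup C^{-1}$ and $B_n=D^nx_0$. Choose $d_1,\dots,d_k\in D$ with $B_1=\{d_1x_0,\dots,d_kx_0\}$. Since $Dg=gD$ for all $g$, we have $B_n=\bigcup_jd_jB_{n-1}$. So each point of $B_n$ can be written as $d_{j_1}\cdots d_{j_n}x_0$.

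Take the lexicographically least such expression for a given point. If $j_l>j_{l+1}$, then
$$d_{j_l}d_{j_{l+1}}\cdots d_{j_n}x_0\in d_{j_{l+1}}B_{n-l}$$
yields a smaller expression. Hence the indices are nondecreasing, and $|B_n|\le(n+1)^k$.

The numbers $a=|Cx|$ and $b=|C^{-1}x|$ do not depend on $x$. Counting the pairs $(x,y)$ with $x\in B_n$ and $y\in Cx$ gives $a|B_n|\le b|B_{n+1}|$. Polynomial growth forces $a\le b$. By symmetry, $a=b$. ∎

**Proof of the upper bound.** Suppose that $i<\infty$.

*Step 1: distal points are residual.* By Lemmas 2 and 3, the proximal pair $(x,ux)$ is a minimal point for residually many $x$. For these $x$ we have $ux=x$.

Let $W$ be as in (F5). Residually many points of $W$ have dense orbit and have both coordinates fixed by $u$. Such points are minimal, so $W$ is minimal. Now (F5) applies.

*Step 2: there is a conjugation-invariant $C\subset\mathcal G$ with $\Gamma_u[x]\cap\Omega=Cx$ for all $x\in\Omega$.* Let $\widetilde\Gamma$ be the closure of $\{(q,uq):q\in L\}$ in $L^2$.

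Since $\mathbb N$ is central in $\beta\mathbb N$, the set $\widetilde\Gamma$ is invariant under diagonal left multiplication by $\mathbb N$. Being closed, it is invariant under left multiplication by $\beta\mathbb N$. It is also invariant under diagonal right multiplication by $\mathcal G$, because right multiplications are continuous. Hence
$$C=\{c\in\mathcal G:(u,c)\in\widetilde\Gamma\}$$
is invariant under conjugation.

For $x\in\Omega$, the map $(a,b)\mapsto(ax,bx)$ sends $\widetilde\Gamma$ onto $\Gamma_u$. So $Cx\subset\Gamma_u[x]\cap\Omega$. Conversely, let $y\in\Gamma_u[x]\cap\Omega$, and write $(x,y)=(ax,bx)$ with $(a,b)\in\widetilde\Gamma$. Multiplying on the left by $u$, we may assume that $a,b\in\mathcal G$. Then $ba^{-1}\in C$ and $ba^{-1}x=y$.

*Step 3: $|C^{-1}x|=|Cx|\le i$ for $x\in\Omega$.* Put $k=|Cx_0|=\deg\Gamma_u$. Lemmas 2 and 3 give $k\le i$.

By (2), $\Gamma_u$ has finitely many minimal subsets, and hence so does the inverse relation $\Gamma_u^{-1}\subset\overline P$. Each of these has finite degree by Lemmas 2 and 3. So $|C^{-1}x_0|=\deg\Gamma_u^{-1}$ is finite, and it equals $k$ by Lemma 4.

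*Step 4: $\deg\overline P\le(k^2-k+1)^2$.* We claim that for every $(x,y)\in\overline P$ there are $a,z,b\in X$ with
$$(x,a),\ (z,a),\ (z,b),\ (y,b)\in\Gamma_u. \tag{3}$$
By compactness it suffices to treat $(x,y)\in P$. Put $a=ux$ and $b=uy$, and choose $q$ with $qx=qy$. Since $(a,b)$ is minimal, there is $q'$ with $q'q(a,b)=(a,b)$. Then $z=q'qx=q'qy$ satisfies (3).

If $x,y\in\Omega$, we can apply $u$ to (3) and so assume that $a,z,b\in\Omega$. Thus
$$\overline P[x_0]\cap\Omega\subset C^{-1}CC^{-1}Cx_0 .$$
For $x\in\Omega$, the set $C^{-1}Cx$ is a union of $k$ sets of size $k$, all containing $x$. It therefore has at most $k^2-k+1$ points, which gives the bound.

*Step 5: conclusion for homeomorphisms.* By (2) and Step 4, $\overline P$ has finitely many minimal subsets $N_1,\dots,N_s$. By Step 1 and Lemmas 2 and 3, there is a distal point $x$ for which every $N_j[x]$ is finite.

For any $y\in X$, a minimal idempotent fixing $y$ also fixes the distal point $x$, so $(x,y)$ is minimal. Thus $\overline P[x]=\bigcup_jN_j[x]$ is finite. Lemma 2 now gives
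$$\rho=\deg\overline P\le(i^2-i+1)^2,$$
and shows that $|\overline P[x]|=\rho$ for some distal point $x$.

*Step 6: non-invertible maps.* Let $\widehat X$ be the natural extension of $X$, with coordinate factor maps $\sigma_j:\widehat X\to X$ for $j\ge0$. It is minimal. For each $\delta>0$ there are $j$ and $\delta'>0$ such that points more than $\delta$ apart have $\sigma_j$-images more than $\delta'$ apart. Testing sensitivity on the sets $\sigma_j^{-1}U$ gives $i(\widehat X)\le i(X)$.

A pair in $\widehat X$ is proximal exactly when its $\sigma_0$-image is proximal. So the distal point $\hat x$ from Step 5 is alone in its $\sigma_0$-fibre, the point $\sigma_0\hat x$ is distal, and
$$\overline{P_X}[\sigma_0\hat x]=\sigma_0\bigl(\overline{P_{\widehat X}}[\hat x]\bigr).$$
The bound for $X$ follows. ∎

Together with (1), this proves Theorem A apart from optimality.

## 4. Examples

### 4.1 A family of skew products

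We use the classical device of a skew product with discontinuities over a rotation. Let $Z$ be the group of $2$-adic integers, with valuation $\nu$ and the minimal map $z\mapsto z+1$. Let $Z_0$ be the complement of countably many cosets of $\mathbb Z$, and let $\Phi:Z_0\to A$ be a continuous map to a compact metric space. Put
$$Y=\overline{\{(z,(\Phi(z+n))_{n\in\mathbb Z}):z\in Z_0\}}\subset Z\times A^{\mathbb Z}.$$
Let $S:Y\to Y$ add $1$ in $Z$ and shift the sequence. The fibres of $Y\to Z$ over $Z_0$ are singletons and their union is dense, so $Y$ is minimal.

Given a compact metric abelian group $K$ and a continuous map $f:Y\to K$, put
$$X=Y\times K,\qquad T(y,\kappa)=(Sy,\kappa+f(y)).$$
We give $X$ the maximum of a metric on $Y$ and an invariant metric on $K$. Write $f_n=\sum_{0\le j<n}f\circ S^j$ and $f_p=p\text{-}\lim f_n$.

An idempotent $p$ acts trivially on $Z$, and $p(y,\kappa)=(py,\kappa+f_p(y))$. Idempotence gives $f_p(py)=0$. Hence
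$$f_p(y)=p\text{-}\lim\bigl(f_n(y)-f_n(py)\bigr). \tag{4}$$
In particular, $f_p$ vanishes over $Z_0$.

Let $D$ be the set of $c\in K$ such that $((y,\kappa),(y,\kappa+c))\in\overline P$ for some $(y,\kappa)$. This then holds for all $(y,\kappa)$, because $Y$ is minimal and translations by $K$ commute with $T$.

**Lemma 5.** *If $D$ generates $K$, then $X$ is minimal. Whenever $X$ is minimal,*
$$\rho(X)\ge|D|\qquad\text{and}\qquad i(X)\le\sup_{p\ \mathrm{idempotent}}|f_p(Y)|.$$

*Proof.* The $K$-translates of a minimal subset $M$ cover $X$. So the closed set $\bigcup_\kappa(M+\kappa)\times(M+\kappa)$ contains $P$, and hence $\overline P$. It follows that $M+c=M$ for all $c\in D$. If $D$ generates $K$, then $M=X$.

The bound on $\rho$ is immediate. Given $\delta>0$, choose a nonempty open subset of $Z$ whose preimage $O\subset Y$ has diameter less than $\delta$. Choose a nonempty open $O'\subset K$ of diameter less than $\delta$. Two points of $O\times O'$ at which $f_p$ agrees have $p$-images less than $\delta$ apart. Now apply (F1). ∎

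### 4.2 The exponent four is optimal

We encode a matrix in one fibre, in the spirit of the Rees matrix descriptions of Ellis semigroups in [KY].

Let $m\ge5$, let $K=\mathbb F_2^m$ have basis $e_1,\dots,e_m$, and put $V=\{0,e_1,\dots,e_m\}$. Let $h$ be a block-diagonal matrix with one $2\times2$ block for each four-element subset of the basis, the entries of the block being those four vectors. Index its rows and columns by $B=\mathbb Z/M\mathbb Z$, where $M=2\binom m4$. Each row and each column takes at most three values, including $0$.

Put $s=1/3\in Z\setminus\mathbb Z$ and $n_j=(4^j-1)/3$ for $j\ge0$. Then $\nu(s+n_j)=2j$. On $Z_0=Z\setminus(\mathbb Z\cup(s+\mathbb Z))$ define
$$\beta(z)=\nu(z-s)\bmod M,\qquad 
F(z)=\begin{cases}h\bigl(\beta(z-n_j),\ \lfloor j/2\rfloor\bmod M\bigr),&\nu(z)=2j,\\ 0,&\nu(z)\text{ odd}.\end{cases}$$
Take $\Phi=(\beta,F)$, and let $f$ be the $F$-entry at coordinate $0$.

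The formula for $\beta$ is locally constant off $\{s\}$, and the formula for $F$ is locally constant off $\{0\}\cup\{s+n_j:j\ge0\}$. So the exceptional fibres of $Y$ are the translates of the following two.

- The points over $0$ differ only in the value of $f$, which lies in $V$.
- The points over $s$ are $y_b$ for $b\in B$, where $b$ is the $\beta$-entry at coordinate $0$. The $F$-entry of $y_b$ at $n_j$ is $h(b,\lfloor j/2\rfloor\bmod M)$. All other entries are independent of $b$.

For $n\in\mathbb Z$, put $H(b,n)=h(b,j\bmod M)$ if $n_{2j}<n\le n_{2j+1}$ for some $j\ge0$, and $H(b,n)=0$ otherwise. Consecutive contributions cancel in characteristic two, so $f_n(y_b)-H(b,n)$ is independent of $b$.

*Lower bound for $\rho$.* Let each of $g,g'$ be a column of $h$ or the zero column, and let $b,b'\in B$. There are arbitrarily long gaps between consecutive $n_j$ on which $H(\cdot,n)=g$, and likewise for $g'$. At the midpoints $n$ of these gaps, the distance between $S^ny_b$ and $S^ny_{b'}$ tends to $0$.

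The gaps for $g$ show that $(y_b,g(b))$ and $(y_{b'},g(b'))$ are proximal. Following this pair to the gaps for $g'$ gives
$$g(b)+g(b')+g'(b)+g'(b')\in D.$$
Taking $g'=0$ and rows from different blocks gives every basis vector, so $X$ is minimal. Taking the rows and columns of one block gives every vector of weight four. Hence $\rho\ge\binom m4$.

*Upper bound for $i$.* Fix an idempotent $p$. It maps the fibre over $0$ to a single point, at which $f$ has some value $v_p\in V$. By (4), the values of $f_p$ over $\mathbb Z\cup Z_0$ lie in $V+v_p$.

Next, $py_b=y_{b_p}$ for all $b$, where $b_p=p\text{-}\lim(\nu(n)\bmod M)$. The ultrafilter $p$ is nonprincipal and converges to $0$ in $Z$, whereas $n_j-a\to-s-a\ne0$ for each $a\in\mathbb Z$. So no translate of $\{n_j\}$ belongs to $p$. Consequently
$$g_p=p\text{-}\lim_n H(\cdot,a+n)$$
is independent of $a$. It is zero or a column of $h$. By (4),
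$$f_p(S^ay_b)=g_p(b)+g_p(b_p)+H(b_p,a)+H(b,a).$$
As $a$ and $b$ vary, these four terms take at most $3$, $1$, $3$ and $m+1$ values respectively. Lemma 5 gives $i\le10(m+1)$.

Thus $\rho\ge\binom m4\ge10^{-7}i^4$. By Section 3, $i\to\infty$ as $m\to\infty$. This completes the proof of Theorem A. ∎

### 4.3 Proof of Theorem B

The inequalities $t\le i\le r$ are in (1). If $t=1$, then $\pi$ is proximal [YY, Theorem D]. If also $i<\infty$, Theorem A provides a distal point, which is alone in its fibre, so $r=1$. Hence only the listed triples can occur.

A minimal rotation gives $(1,1,1)$. A minimal proximal extension of a rotation that is not almost one-to-one, as constructed in [GW], gives $(1,\infty,\infty)$. A nontrivial minimal weakly mixing system gives $(\infty,\infty,\infty)$ by [LY1, Corollary 4.4].

It remains to realize $2\le t_0\le i_0\le r_0\le\infty$ with $t_0<\infty$.

**Construction.** For $0\le j<i_0$, put $\gamma_j=j/r_0$ if $r_0<\infty$. If $r_0=\infty$, put $\gamma_0=0$ and $\gamma_j=2^{-j}\sqrt2$ for $j\ge1$. These are distinct numbers in $[0,1)$ with finite sum. They generate a closed subgroup $K_0$ of $K=\mathbb R/\mathbb Z$ with $|K_0|=r_0$.

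Let $J=\{0\}\cup\{j:t_0\le j<i_0\}$, and choose points $s_j\in Z$, $j\in J$, in distinct cosets of $\mathbb Z$. For integers $v\ge0$ define
$$w_0(v)=\gamma_{v\bmod t_0},\qquad 
w_j(v)=\begin{cases}0,&t_0\mid v,\\ \gamma_j,&t_0\nmid v\end{cases}\quad(j\in J\setminus\{0\}).$$
Let $B_j$ be the range of $w_j$. Take
$$Z_0=Z\setminus\bigcup_j(s_j+\mathbb Z),\qquad \Phi(z)=\bigl(w_j(\nu(z-s_j))\bigr)_{j\in J}\in\prod_jB_j.$$
Write points of $Y$ as $y=(z,(a_{n,j}))$. The fibre over $s_j$ consists of points $y_{j,b}$, $b\in B_j$, which differ only in the entry $a_{0,j}=b$. So every fibre has at most $t_0$ points, and these are asymptotic in both time directions.

For $z=\sum_kz_k2^k$ with $z_k\in\{0,1\}$, put $\phi(z)=\sum_kz_k(2/3)^k$. Define
$$f(y)=\phi(z)+\sum_{j\in J}a_{0,j}\pmod1 .$$

**Lemma 6.** *For every $\varepsilon>0$ there is $k_0$ with the following property. If $x,x'\in X$ lie over $z$ and $z+\theta$, where $k_0\le\nu(\theta)<\infty$, then $\{n:d(T^nx,T^nx')<\varepsilon\}$ is syndetic.*

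*Proof.* Put $\eta=\varepsilon/2$. Choose a finite set $J_0\subset J$ and $\ell\in\mathbb N$ such that:

- $\sum_{j\notin J_0}\max B_j<\eta$;
- two points of $Y$ are less than $\varepsilon$ apart whenever their $Z$-coordinates agree modulo $2^\ell$ and their entries agree for $|n|\le\ell$, $j\in J_0$.

Let $k=\nu(\theta)\ge\ell$ and $\alpha=\phi(\theta)$, so that $(2/3)^k\le\alpha\le3(2/3)^k$. For $0\le n<2^k$ we have $\phi(n+\theta)-\phi(n)=\alpha$. By continuity and the minimality of $Z$, there is a syndetic set of $m$ such that
$$\alpha/2<\phi(z+n+\theta)-\phi(z+n)<2\alpha\qquad\text{for all }n\in I=[m,m+2^k).$$
It suffices to find a suitable time in each such interval $I$.

The $(n,j)$ entries of $x$ and $x'$ agree unless $z+n\equiv s_j\pmod{2^k}$. For each $j$ there is exactly one such exceptional time in $I$. If $k$ is large, $I$ contains an interval $I'$ of at least $2^k/(2|J_0|+2)$ integers that is more than $\ell$ away from the ends of $I$ and from the exceptional times for $J_0$. For $n\in I'$, the $Y$-coordinates of $T^nx$ and $T^nx'$ are less than $\varepsilon$ apart.

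On $I'$, the difference of the circle coordinates lifts to an increasing real sequence with steps in $(\alpha/2,2\alpha)$, plus an error of absolute value less than $\eta$. Since $2^k\alpha\ge(4/3)^k$, for large $k$ we have both $2\alpha<\eta$ and $(|I'|-1)\alpha/2>1$. So at some $n\in I'$ the difference is less than $2\eta=\varepsilon$ from an integer. ∎

**Minimality.** Two distinct minimal subsets would be a positive distance apart, and both would project onto $Z$. This contradicts Lemma 6. Since $X$ is covered by the $K$-translates of a minimal subset, $X$ is minimal.

**The value of $t$.** For suitable $a\ge0$ and $\kappa$, the $t_0$ points $(S^{-a}y_{0,b},\kappa)$, $b\in B_0$, lie in any given nonempty open set. At all times $n>a$, their circle coordinates differ by the constants $b-b'$. Hence $t\ge t_0$.

Conversely, fix $\delta>0$ and take $t_0+1$ points in a sufficiently small open set. Either two of them lie over different points of $Z$, or two have the same $Y$-coordinate. In the first case Lemma 6 applies. In the second case their distance is constant in time. In both cases two of the points are $\delta$-close at a syndetic set of times. Hence $t=t_0$.

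**The value of $i$.** For an idempotent $p$, we have $py_{j,b}=y_{j,b_j}$, where $b_j=p\text{-}\lim w_j(\nu(n))$. By (4),
$$f_p(S^{-a}y_{j,b})=b-b_j\qquad(a\ge0),$$
and $f_p$ vanishes elsewhere. Thus $f_p(Y)=\bigcup_j(B_j-b_j)$. Each of these sets contains $0$, so $|f_p(Y)|\le i_0$. Lemma 5 gives $i\le i_0$.

Now choose an idempotent $p$ containing the set of finite sums of the sequence $(2^{t_0k})_{k\ge1}$. Then every $b_j$ is $0$, so $f_p$ takes each value $\gamma_j$, $j<i_0$, on a dense set. Applying (F1) to points with a common circle coordinate gives $i\ge i_0$.

**The value of $r$.** With this last $p$, let $y$ tend to a point over $Z_0$ while keeping $f_p(y)=\gamma_j$. The proximal pairs $((y,\kappa),p(y,\kappa))$ show that $\gamma_j\in D$. Since $R_\pi$ is a closed equivalence relation, $\pi$ identifies $(y,\kappa)$ with $(y,\kappa+c)$ for every $c\in K_0$.

If $y,y'$ lie over the same point of $Z$, then $(y,\kappa)$ is asymptotic to $(y',\kappa+c)$ for some $c\in K_0$. So $\pi$ is constant on the fibres of
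$$X\to Z\times K/K_0,\qquad (y,\kappa)\mapsto(z,\kappa+K_0).$$
This is a factor map onto the distal system $(z,\kappa)\mapsto(z+1,\kappa+\phi(z))$. It is therefore the maximal distal factor.

Each of its fibres contains a set $\{y\}\times(\kappa+K_0)$, with equality over $Z_0$. Hence $r=r_0$. Every finite tuple from such a set is a minimal point, because translations by $K_0$ are automorphisms of the minimal system $X$. ∎

## 5. Proof of Theorem C

Let $E$ be the set of pairwise IP\*-equicontinuous points. By (F1), $x\in E$ if and only if the idempotents of $\beta G$, viewed as maps on $X$, form a family that is equicontinuous at $x$.

For every minimal action, $E$ is either empty or residual, and it is empty exactly when the action is pairwise IP-sensitive [LY2, Proposition 3.9 and Theorem 3.11]. These two results need no invariant measure. So it suffices to prove the first assertion of Theorem C.

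Idempotents act trivially on $X_d$, so they preserve each fibre of $\pi$. If $\pi^{-1}(\pi x)=\{x\}$, all fibres over points near $\pi x$ lie close to $x$. Hence $x\in E$.

For the converse, assume that $E$ is nonempty, and hence residual.

*Step 1: $\pi$ is proximal.* Let $N\subset\overline P$ be minimal. By (F4), $N$ contains a point $(x,y)\in E\times E$. Choose proximal pairs $(x_k,y_k)\to(x,y)$ and idempotents $p_k$ with $p_kx_k=p_ky_k$. Equicontinuity at $x$ and $y$ gives $d(p_kx,p_ky)\to0$, so $N$ is the diagonal.

By Lemma 1 and its proof, $R_\pi=P$, and a minimal idempotent collapses each fibre of $\pi$ to a point. By minimality, any finite subset of a fibre can therefore be moved into any nonempty open set by a single element of $G$.

*Step 2: a covering argument.* This step adapts the idea behind the weak mixing of minimal proximal flows [G1].

Let $Y_0\subset X_d$ be the invariant residual set of continuity points of $y\mapsto\pi^{-1}(y)$. Call a triple $(U,V,W)$ of open sets *linked* if some fibre over $Y_0$ meets all three. We claim that for each linked triple there is $g\in G$ such that
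$$(U\cap g^{-1}U,\ \ V\cap g^{-1}W,\ \ W\cap g^{-1}W)\quad\text{is linked.} \tag{5}$$

There is a nonempty open set $O\subset X_d$ such that every fibre over $O$ meets $U$, $V$ and $W$. Put $U^*=U\cap\pi^{-1}O$ and $W^*=W\cap\pi^{-1}O$. Fix $y\in Y_0$, and cover $F=\pi^{-1}(y)$ by translates $h_1U^*,\dots,h_kU^*$, each of which meets $F$. Then $h_j^{-1}y\in O$, so we can choose
$$v_j\in F\cap h_jV,\qquad w_j\in F\cap h_jW .$$

By Step 1, some $h\in G$ maps all the points $v_j,w_j$ into $W^*$. In particular $hy\in O$, so $hz\in U$ for some $z\in F$. Choose $j$ with $z\in h_jU^*$, and put $g=hh_j$. The points $h_j^{-1}z$, $h_j^{-1}v_j$ and $h_j^{-1}w_j$ lie in the three sets of (5), and all lie over $h_j^{-1}y\in Y_0$. This proves the claim.

*Step 3: $\pi$ has a singleton fibre.* Choose $x\in E\cap\pi^{-1}Y_0$, and suppose that its fibre contains a point $x'\ne x$. Let $U\ni x$ and $W\ni x'$ be arbitrarily small open sets.

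Start with the linked triple $(U_0,V_0,W_0)=(U,U,W)$. Applying (5) and shrinking, we obtain elements $g_n\in G$ and linked triples $(U_n,V_n,W_n)$ with
$$\overline{U_n}\subset U_{n-1}\cap g_n^{-1}U_{n-1},\qquad 
\overline{V_n}\subset V_{n-1}\cap g_n^{-1}W_{n-1},\qquad 
\overline{W_n}\subset W_{n-1}\cap g_n^{-1}W_{n-1}.$$
Take $a\in\bigcap_nU_n$ and $b\in\bigcap_nV_n$. Both points lie in $U$. Every product $g_{n_1}\cdots g_{n_l}$ with $n_1<\dots<n_l$ sends $a$ into $U$ and $b$ into $W$. These products form an IP-set. Since $U$ and $W$ were arbitrarily small, this contradicts $x\in E$.

*Step 4: conclusion.* By Step 3 and minimality, the points that are alone in their fibres are dense. Every idempotent fixes them. By continuity at points of $E$, every idempotent fixes every $x\in E$. By (F2) and Step 1,
$$\pi^{-1}(\pi x)=P[x]=\{x\}.\qquad∎$$

**Remark.** When minimal points are dense in $X\times X$, [LY2, Theorem 1.1] also characterizes distality by pairwise central\*-equicontinuity. There the hypothesis cannot be dropped. In a nontrivial minimal proximal action, such as that of the free group $F_2$ on its boundary, every minimal idempotent acts as a constant map. So the action is pairwise central\*-equicontinuous but not distal. Together with Theorem C, this answers the question in [LY2] completely.

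## 6. The two maximal factors

**Proposition D.** *Let $(X,T)$ be minimal. Let $Q$ be the set of minimal points of $\overline P$, and let $x_*$ be any continuity point of $x\mapsto\overline P[x]$.*

1. *The maximal pairwise syndetically equicontinuous factor is the quotient by the closed invariant equivalence relation generated by $Q$.*
2. *The maximal almost pairwise IP\*-equicontinuous factor is the quotient by the closed invariant equivalence relation generated by $\{x_*\}\times\overline P[x_*]$.*

*Proof.* Let $\psi:X\to Y$ be a factor map with associated relation $R_\psi$. By (F2), $\psi(P_X[x])=P_Y[\psi x]$ for every $x$. Hence $\psi\times\psi$ maps $\overline{P_X}$ onto $\overline{P_Y}$, and maps $Q$ onto the set of minimal points of $\overline{P_Y}$.

(1) By [LY1, Corollary 4.15], $Y$ is pairwise syndetically equicontinuous if and only if $P_Y$ is closed. By Lemma 1 and (F2), this holds if and only if $Q\subset R_\psi$.

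(2) By [LY1, Corollary 3.17], $Y$ is almost pairwise IP\*-equicontinuous if and only if $r(Y)=1$. If $r(Y)=1$, then (F4) gives $\{x\}\times\overline P[x]\subset R_\psi$ for a dense set of $x$. By continuity, this also holds for $x_*$.

Conversely, suppose $\{x_*\}\times\overline P[x_*]\subset R_\psi$. Every minimal subset of $\overline P$ meets this set, so $Q\subset R_\psi$. By Lemma 1, the fibre of $Y\to Y_d$ through $\psi x_*$ is
$$P_Y[\psi x_*]=\psi(P_X[x_*])=\{\psi x_*\}.$$
Hence $r(Y)=1$. ∎
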